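\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Liu's theorem on translational multi-tilings]{A short proof of Liu's theorem on tiling by finite unions of translated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu proved that if $f\in L^1(\R^d)$ tiles by a finite union of translated lattices, then each of these lattices lies in a single lattice by which $f$ tiles. His proof depends on the Evertse--Schlickewei--Schmidt theorem on unit equations. We give a self-contained proof of about one page, in which that theorem is replaced by reduction modulo one prime.

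We also give short proofs of Liu's two planar results: the characterization of the convex polygons that multi-tile, and the periodicity of multiple tilings by convex polygons other than parallelograms. These use neither Fourier analysis nor Kolountzakis's structure theorem.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Tiling and multiple tiling}
For a discrete multi-set $\Lambda\subset\R^d$, let $\delta_\Lambda$ be the sum of the unit masses at its points, counted with multiplicity. Given $f\in L^1(\R^d)$, one says that $f+\Lambda$ \emph{tiles with weight} $w$ when
$$f*\delta_\Lambda(x)=\sum_{\lambda\in\Lambda}f(x-\lambda)=w\quad\text{for almost every }x.$$
If $f$ is the indicator function $\chi_P$ of a convex body and $w$ is a positive integer, one says that $P+\Lambda$ \emph{multi-tiles}.

A convex body that tiles with weight $1$ also does so by a lattice, as Venkov (\cite{Ven54}) and McMullen (\cite{McM80}) showed. Gravin, Robins and Shiryaev (\cite{GRS12}) proved that a convex polytope that multi-tiles is centrally symmetric, and asked whether it must multi-tile by a lattice. Lattice multi-tilings of the plane had been described by Bolle (\cite{Bol94}). Using Cohen's idempotent theorem, Kolountzakis (\cite{Kol00}) had shown that a convex polygon other than a parallelogram multi-tiles only by finite unions of translated lattices. Chan (\cite{Cha15}) then posed the question of \cite{GRS12} for translation sets of this form, and answered it in two special cases.

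\subsection{Main results}
The three theorems below are due to Liu (\cite{Liu21}). Our contribution lies in the proofs, chiefly that of the first.

\subsubsection{From several lattices to one}
The main theorem of \cite{Liu21} answers Chan's question, in every dimension and for every integrable function.

\begin{thm}[{\cite[Theorem 1.6]{Liu21}}]\label{main}
Let $L_1,\dots,L_n\subset\R^d$ be lattices, let $z_1,\dots,z_n\in\R^d$, and define the multi-set $\Lambda$ by
\begin{equation}\label{union}
\delta_\Lambda=\sum_{j=1}^n\delta_{L_j+z_j}.
\end{equation}
There is an integer $N\geq1$ with the following property. Whenever $f\in L^1(\R^d)$ and $f+\Lambda$ tiles with a weight, $f$ also tiles with a weight by each of the lattices $N^{-1}L_j\supset L_j$.
\end{thm}

Like Liu, we use Poisson summation to reduce the theorem to showing that a certain exponential sum $a(\xi)$ has no zeros on some sub-lattice of the dual lattice $L_j^*$. Liu then analyses the whole zero set. He covers it by finitely many cosets, using the theorem of Evertse, Schlickewei and Schmidt (\cite{ESS02}), which rests on the Subspace Theorem, and he avoids these cosets one at a time. We know of no other proof of Theorem \ref{main} in the literature.

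No description of the zero set is needed. All the numbers that enter $a(\xi)$ lie in one finitely generated ring, which we map to a finite ring. There the $N$-th power of every unit is $1$ for some $N$, so on $NL_j^*$ the exponentials disappear. What remains is the image of one of finitely many positive numbers, and we keep it non-zero by inverting those numbers in advance.

The passage to a finite ring is a classical device. It underlies Mal'cev's theorem that finitely generated linear groups are residually finite (\cite{Mal40}; see \cite{Nic13}). Raising units to a power to make them congruent to $1$ is also the opening step in the proof of the Skolem--Mahler--Lech theorem (\cite{Lec53}), a theorem that has been applied to tilings of the line (see, for example, \cite{KW17}). We need none of the $p$-adic analysis that follows that step.

\subsubsection{Convex polygons that multi-tile the plane}
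Let $P$ be a convex $2m$-gon symmetric about the origin. Label its vertices $v_j$, $j\in\Z$, counterclockwise, so that $v_{j+m}=-v_j$, and put
\begin{equation}\label{e-tau}
e_j=v_j-v_{j-1},\qquad \tau_j=-v_j-v_{j-1}.
\end{equation}
Translation by $\tau_j$ takes the edge $[v_{j-1},v_j]$ to the opposite edge. Let $\Lambda_\tau$ be the group generated by $\tau_1,\dots,\tau_m$, and for $1\leq j\leq m$ let $\Lambda_j$ be the group generated by these vectors with $\tau_j$ omitted.

\begin{thm}[{\cite[Theorem 1.8]{Liu21}}]\label{criterion}
For $m\geq3$, the polygon $P$ multi-tiles exactly in the following cases:
\begin{enumerate}
\item $m$ is odd and $\Lambda_\tau$ is a lattice;
\item $m$ is even and, for some $j$, the group $\Lambda_j$ is a lattice and $\det(e_j,\tau_j)\in\Q\det(\Lambda_j)$.
\end{enumerate}
Let $L_P$ be $\Lambda_\tau$ in the first case, and the intersection of those $\Lambda_j$ that are lattices in the second. Then $L_P$ is a lattice, and so is $L_P\cap L$ for every lattice $L$ such that $P+L$ multi-tiles.
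\end{thm}

The proof also shows that a convex polygon that multi-tiles does so by a lattice. Liu and, independently, Yang (\cite{Yan18}) deduced this from Kolountzakis's theorem.

\subsubsection{Periodic multiple tilings}
\begin{thm}[{\cite[Theorem 1.9]{Liu21}}]\label{periodic}
Let $P$ be a convex polygon other than a parallelogram. If $P+\Lambda$ multi-tiles, then $\Lambda$ is invariant under translation by a lattice.
\end{thm}

In \cite{Liu21}, Theorems \ref{criterion} and \ref{periodic} are derived from Theorem \ref{main} together with the theorems of Bolle and Kolountzakis. We obtain them from the cancellation of opposite edges, by finite differences and counting. The only result on tilings that we quote is the central symmetry from \cite{GRS12}. The lattice we find in Theorem \ref{periodic} depends on $P$ alone. Difference operators are a familiar tool for tilings of $\Z^d$; see \cite{KS20}, \cite{GT21}.

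\medskip
{\bf Organization.} Sections \ref{prelim} and \ref{pf-main} contain the complete proof of Theorem \ref{main}. Sections \ref{pf-criterion} and \ref{pf-periodic} are independent of them and treat Theorems \ref{criterion} and \ref{periodic}. Section \ref{examples} gives two examples concerning Theorem \ref{main}.

\medskip
{\bf Notation.} Lattices have full rank. A lattice $L$ has covolume $\det(L)$, rational span $\Q L$, and dual $L^*=\{\xi:\xi\cdot\lambda\in\Z\text{ for all }\lambda\in L\}$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\,dx$. Rings and subrings contain $1$, and ring homomorphisms preserve it.

\section{Preliminaries}\label{prelim}
Both lemmas in this section are standard. We prove them so that the whole argument is on the page.

\subsection{Fourier analysis}
For $\Lambda$ as in \eqref{union}, put
$$c_j=\frac1{\det(L_j)},\qquad u_j(\xi)=e^{-2\pi i\xi\cdot z_j},\qquad a(\xi)=\sum_{j:\ \xi\in L_j^*}c_ju_j(\xi).$$

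\begin{lem}\label{fourier}
Let $f\in L^1(\R^d)$.
\begin{enumerate}
\item If $f+\Lambda$ tiles with weight $w$, then $a(\xi)\hat f(\xi)=0$ for $\xi\neq0$, and $a(0)\hat f(0)=w$.
\item If $L$ is a lattice and $\hat f=0$ on $L^*\setminus\{0\}$, then $f+L$ tiles with weight $\hat f(0)/\det(L)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $\xi$. Choose a Schwartz function $\phi$ such that $\hat\phi$ equals $1$ at $\xi$ and vanishes at all other points of the locally finite set $\bigcup_jL_j^*$. By Poisson summation,
$$\phi*\delta_\Lambda(x)=\sum_{j=1}^nc_j\sum_{\eta\in L_j^*}\hat\phi(\eta)e^{2\pi i\eta\cdot(x-z_j)}=a(\xi)e^{2\pi i\xi\cdot x}.$$
Since $|\phi|*\delta_\Lambda$ is bounded, Fubini's theorem gives
$$a(\xi)\hat f(\xi)=\big(f*(\phi*\delta_\Lambda)\big)(0)=\big(\phi*(f*\delta_\Lambda)\big)(0)=w\,\hat\phi(0).$$

(2) The function $f*\delta_L$ is integrable on $\R^d/L$, with Fourier coefficients $\hat f(\xi)/\det(L)$, $\xi\in L^*$. If only the constant term is present, it is constant almost everywhere.
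\end{proof}

\subsection{Reduction modulo a prime}
\begin{lem}\label{finite}
Every finitely generated subring $R\subset\C$ has a homomorphism to a non-zero finite ring.
\end{lem}
\begin{proof}
Let $X$ be a finite set generating $R$, and let $t=(t_1,\dots,t_r)$ list a maximal algebraically independent subset of $X$, possibly empty. The field $\Q(X)$ has finite dimension $\nu\geq1$ over the field of rational functions $\Q(t)$. After a basis is chosen, the action of $R$ on $\Q(X)$ by multiplication gives a homomorphism from $R$ to the matrix ring $M_\nu(\Q(t))$. Its image lies in $M_\nu(\Z[t][1/q])$, where $q\in\Z[t]\setminus\{0\}$ is a common denominator for the entries of the matrices of the elements of $X$.

Choose $y\in\Z^r$ with $q(y)\neq0$, and a prime $p$ not dividing $q(y)$. Substituting $t=y$ and reducing modulo $p$ is a homomorphism $\Z[t][1/q]\to\Z/p\Z$. Applying it to each entry, we obtain a homomorphism $R\to M_\nu(\Z/p\Z)$.
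\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf-main}
Let $B$ be a finite set containing a basis of each $L_j^*$. For non-empty $I\subset\{1,\dots,n\}$, the number $c_I=\sum_{j\in I}c_j$ is positive. Let $R\subset\C$ be the ring generated by the finitely many numbers
$$c_j,\qquad 1/c_I,\qquad u_j(b)^{\pm1}\qquad(1\leq j\leq n,\ I\neq\emptyset,\ b\in B).$$
Lemma \ref{finite} gives a homomorphism $\rho$ from $R$ to a non-zero finite ring. Let $N$ be the order of the group of units of that finite ring. Then $\rho(u^N)=1$ for every unit $u$ of $R$.

Fix $k\in\{1,\dots,n\}$ and $\eta\in L_k^*$. Since $\eta$ is an integer combination of elements of $B$, each $u_j(\eta)$ is a unit of $R$. The set $I=\{j:N\eta\in L_j^*\}$ contains $k$, so $c_I$ is a unit of $R$ as well. Therefore
$$\rho\big(a(N\eta)\big)=\rho\Big(\sum_{j\in I}c_j\,u_j(\eta)^N\Big)=\rho(c_I)\neq0.$$
Thus $a$ has no zeros on $NL_k^*$. If $f+\Lambda$ tiles with a weight, Lemma \ref{fourier}(1) shows that $\hat f$ vanishes on $NL_k^*\setminus\{0\}$. As $NL_k^*$ is the dual of $N^{-1}L_k$, Lemma \ref{fourier}(2) shows that $f+N^{-1}L_k$ tiles, with weight $N^dc_kw/a(0)$, where $w$ is the original weight. \qed

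\section{Proof of Theorem \ref{criterion}}\label{pf-criterion}
Let $P$ be as in \eqref{e-tau}, with $m\geq3$. The vectors $e_1,\dots,e_m$ are pairwise non-parallel. So are $\tau_1,\dots,\tau_m$, because the points $\pm\tau_j/2$ are the midpoints of the $2m$ edges, and a line through the origin meets $\partial P$ only twice.

We write $\mu(x)$ for the multiplicity of $x$ in $\Lambda$, and $\Delta_ug(x)=g(x+u)-g(x)$. The operators $\Delta_u$ commute. We call $u$ a \emph{period} of $g$ if $\Delta_ug$ vanishes at every point. If $P+\Lambda$ multi-tiles, a comparison of areas shows that $\Lambda$ has $O(r^2)$ points, with multiplicity, in any disc of radius $r\geq1$, uniformly in the centre. In particular $\Lambda$ is locally finite and $\mu$ is bounded.

We start from the cancellation of opposite edges, which is also the basis of \cite{Bol94} and \cite{Kol00}.

\begin{lem}\label{edges}
Let $\Lambda$ be non-empty and locally finite. Then $P+\Lambda$ multi-tiles if and only if, for every $j$, the vector $\tau_j$ is a period of
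$$S_j(x)=\sum_{0\leq t<1}\mu(x+te_j).$$
In that case $\Delta_{\tau_j}\Delta_{e_j}\mu=0$ for every $j$.
\end{lem}
\begin{proof}
Let $\sigma_j$ be arc length on the edge $[v_{j-1},v_j]$, and $n_j$ the inner unit normal there. As distributions,
$$\nabla(\chi_P*\delta_\Lambda)=\sum_{j=1}^m n_j\,(\delta_0-\delta_{\tau_j})*\sigma_j*\delta_\Lambda.$$
The measure $\sigma_j*\delta_\Lambda$ is carried by countably many lines parallel to $e_j$. On every line in this direction it has density $S_j(x-v_j)$ with respect to length. So the $m$ terms are mutually singular, and $\chi_P*\delta_\Lambda$ is constant almost everywhere if and only if, for each $j$, the function $\Delta_{\tau_j}S_j$ vanishes almost everywhere on every line parallel to $e_j$. Since $t\mapsto S_j(x+te_j)$ is left-continuous, this is the same as vanishing everywhere.

The last assertion follows because, for each $x$, we have $\Delta_{e_j}\mu(x)=S_j(x+\varepsilon e_j)-S_j(x)$ for all sufficiently small $\varepsilon>0$.
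\end{proof}

The next definition is a rational form of Bolle's conditions.

\begin{definition*}
A set $V\subset\R^2$ is an \emph{admissible plane} if $V=\Q L$ for some lattice $L$ and, for every $j$,
$$\text{(a)}\quad e_j\in V\ \text{ or }\ \tau_j\in V,\qquad\qquad\text{(b)}\quad \tau_j\in V+\R e_j.$$
\end{definition*}

By clearing denominators, one sees that a finite subset of $\Q L$ with two non-parallel elements generates a lattice with rational span $\Q L$. Likewise, finitely many lattices with the same rational span intersect in a lattice.

In the next two lemmas $P+\Lambda$ multi-tiles, and $\M$ is the space of finite linear combinations of translates of $\mu$. The pigeonhole step in the first lemma is the observation by which convex polygons are handled in \cite{Kol00}.

\begin{lem}\label{two-periods}
For every non-zero $g\in\M$ there is a product $D$ of difference operators, possibly empty, such that $Dg$ is non-zero and has two non-parallel periods in $E=\{e_1,e_2,e_3,\tau_1,\tau_2,\tau_3\}$.
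\end{lem}
\begin{proof}
For $j=1,2,3$ in turn, keep $g$ if it has period $\tau_j$. Otherwise replace it by $\Delta_{\tau_j}g$, which is non-zero and has period $e_j$ by Lemma \ref{edges}. Earlier periods are preserved. Of the three periods obtained, two are among the $e_j$ or two are among the $\tau_j$.
\end{proof}

\begin{lem}\label{rational}
If a non-zero $g\in\M$ is invariant under a lattice $L$, then $V=\Q L$ is admissible.
\end{lem}
\begin{proof}
The function $g$ is non-zero on a whole coset of $L$, so finitely many translates of $\Lambda$ cover $L$. The polygon $P$ multi-tiles by their union, taken with multiplicity. Replacing $\Lambda$ by this union, we may assume that $\mu\geq1$ on $L$. Fix $j$ and write $e=e_j$, $\tau=\tau_j$.

(a) For an integer $s\geq1$, the function $\Delta_{s\tau}\Delta_{se}\mu$ is a sum of translates of $\Delta_\tau\Delta_e\mu=0$. Hence, for $\ell\in L$,
\begin{equation}\label{count}
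\mu(\ell+se)+\mu(\ell+s\tau)=\mu(\ell)+\mu(\ell+se+s\tau)\geq1.
\end{equation}
Suppose that $e,\tau\notin V$. Then both $(\ell,s)\mapsto\ell+se$ and $(\ell,s)\mapsto\ell+s\tau$ are injective. Sum \eqref{count} over $|\ell|\leq r$ and $1\leq s\leq r$. The left-hand side adds up to $O(r^2)$, while the number of terms is of order $r^3$. This is impossible for large $r$.

(b) For each $s\geq1$ choose $\ell_s\in L$ so that the points $x_s=\ell_s+s\tau$ stay bounded. By Lemma \ref{edges}, $S_j(x_s)=S_j(\ell_s)\geq1$, so each segment $x_s+[0,1)e$ contains a point of $\Lambda$. By local finiteness, some point occurs for two indices $s\neq s'$. Then $(s-s')\tau\in L+\R e$.
\end{proof}

The case $s=1$ of \eqref{count} corresponds to Lemma 3 of Yang (\cite{Yan18}), who goes on to derive Bolle's conditions from it with the help of Kolountzakis's theorem. Our last lemma condenses the case analysis in \cite[Section 4]{Liu21}.

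\begin{lem}\label{unique}
An admissible plane $V$ contains all of $\tau_1,\dots,\tau_m$ if $m$ is odd, and all but at most one if $m$ is even. Consequently there is at most one admissible plane.
\end{lem}
\begin{proof}
Suppose that $J=\{1\leq j\leq m:\tau_j\notin V\}$ is non-empty. By \eqref{e-tau} and (a), modulo $V$ we have $v_j\equiv v_{j-1}$ for $j\in J$, and $v_j\equiv-v_{j-1}$ for the other $j$. So for $j\in J$ we have $\tau_j\equiv\pm2v_0$, which gives $v_0\notin V$ and, by (b), $v_0\in V+\R e_j$.

If $J$ contained two indices $i\neq j$, then $V=\Q e_i+\Q e_j$, and
$$v_0\in(\R e_i+\Q e_j)\cap(\Q e_i+\R e_j)=V,$$
which is false. So $J$ has one element, and $-v_0=v_m\equiv(-1)^{m-1}v_0$ forces $m$ to be even.

Since $m\geq3$, any two admissible planes share two of the $\tau_j$. These span both planes over $\Q$.
\end{proof}

We now prove Theorem \ref{criterion}. First, $P$ multi-tiles if and only if an admissible plane exists. Necessity follows from Lemmas \ref{two-periods} and \ref{rational}, starting with $g=\mu$. Conversely, an admissible plane contains a lattice $L$ which, for each $j$, contains either $\tau_j$, or both $e_j$ and a point of $\tau_j+\R e_j$. Take $\Lambda=L$. Then $S_j$ is invariant under $L$, and if $e_j\in L$ it is also invariant under $\R e_j$. In either case $\tau_j$ is a period of $S_j$, so $P+L$ multi-tiles by Lemma \ref{edges}.

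For odd $m$, Lemma \ref{unique} shows that an admissible plane exists exactly when $\Lambda_\tau$ is a lattice, and that it is then $\Q\Lambda_\tau$.

For even $m$, the same lemma shows that an admissible plane must be $\Q\Lambda_j$ for some $j$ such that $\Lambda_j$ is a lattice. Consider any $j$ for which $\Lambda_j$ is a lattice. Modulo $\Lambda_j$, each of the $m-1$ steps from $v_j$ to $v_{j+m-1}=-v_{j-1}$ changes the sign. Hence $v_j\equiv v_{j-1}$, that is, $e_j\in\Lambda_j$. So $\Q\Lambda_j$ is admissible if and only if $\tau_j\in\Q\Lambda_j+\R e_j$. Extend $e_j$ to a basis $e_j,u$ of $\Q\Lambda_j$, and write $\tau_j=\alpha e_j+\beta u$ with $\alpha,\beta\in\R$. The last condition says that $\beta\in\Q$, or equivalently that $\det(e_j,\tau_j)\in\Q\det(\Lambda_j)$.

Finally, let $V$ be the admissible plane. For even $m$, each $\Lambda_j$ that is a lattice shares at least $m-2\geq2$ of the $\tau_i$ with $V$, and so has rational span $V$. Thus, for either parity, $L_P$ is a lattice with rational span $V$. If $P+L$ is a lattice multi-tiling, then $\Q L=V$ by Lemmas \ref{rational} and \ref{unique}, so $L_P\cap L$ is a lattice. \qed

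\section{Proof of Theorem \ref{periodic}}\label{pf-periodic}
By \cite{GRS12}, $P$ is centrally symmetric, so after a translation Section \ref{pf-criterion} applies. Let $V$ be the unique admissible plane. Let $L_0$ be the intersection of the lattices $\Z b+\Z b'$ over all non-parallel pairs $b,b'\in E\cap V$. Such a pair exists by Lemmas \ref{two-periods} and \ref{rational}, so $L_0$ is a lattice.

Suppose that $\Delta_\ell\mu\neq0$ for some $\ell\in L_0$. Apply Lemma \ref{two-periods} to $g=\Delta_\ell\mu$, and put $h=D\mu$. Then $\Delta_\ell h=Dg$ is non-zero and has two non-parallel periods $b,b'\in E$. By Lemmas \ref{rational} and \ref{unique} they lie in $V$. Hence $\ell\in\Z b+\Z b'$ is itself a period of $\Delta_\ell h$, and
$$h(x+s\ell)=h(x)+s\,\Delta_\ell h(x)\qquad(x\in\R^2,\ s=1,2,\dots).$$
Since $h$ is bounded, this forces $\Delta_\ell h=0$, a contradiction. So $\Lambda$ is invariant under $L_0$. \qed

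\section{Examples}\label{examples}
\subsection{The integer $N$ depends on the translations}
In Theorem \ref{main}, $N$ cannot be bounded in terms of the lattices alone. For an integer $M\geq1$, take
$$\Lambda=\Z\cup\Big(\Z+\frac1{2M}\Big),\qquad f(x)=(1+\cos2\pi Mx)\,\chi_{[0,1)}(x).$$
Then $f*\delta_\Lambda=2$, whereas $f*\delta_{N^{-1}\Z}(x)=N(1+\cos2\pi Mx)$ whenever $N$ divides $M$. The choice $M=k!$ therefore requires $N>k$.

\subsection{Signed unions}
Section \ref{pf-main} uses the positivity of the coefficients in \eqref{union} only to know that $c_I\neq0$. Some such condition is necessary. Let $0<\alpha<1/2$ be irrational, and let $f$ be the indicator function of $[0,\alpha)\cup[1/2,1/2+\alpha)$. Then $f*(\delta_\Z-\delta_{\Z+1/2})=0$. But $f*\delta_{N^{-1}\Z}$ is integer-valued and has irrational mean $2N\alpha$, so it is not constant for any $N$.

\end{document}
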